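\documentclass[12pt,twoside]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathcal Q}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\hatG}{\widehat{G}}
\newcommand{\Cmax}{C_{\rm max}(G)}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prim}{Prim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The binomial series and $^*$--regularity]
{Polynomial growth, the binomial series and $^*$--regularity of the Fourier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Andrea, Pinzari and Rossi proved that the Fourier algebra $A(G)$ of a Kac-type compact quantum group of polynomial growth is $^*$--regular, by means of Dixmier's smooth functional calculus. We give a short and elementary proof which needs no such calculus. By the binomial series, $A(G)$ contains an odd power of $|y|$ for every selfadjoint $y$ in the dense Hopf algebra. Positivity of $y$ in a representation is therefore expressed by an equation between elements of $A(G)$, and the theorem follows.
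\end{abstract}

\maketitle

\section{Introduction}

A Banach $^*$--algebra is $^*$--regular when it has the same primitive ideal space as its enveloping $C^*$--algebra. Boidol, Leptin, Sch\"urman and Vahle established this property for the $L^1$--algebra of a locally compact group of polynomial growth \cite{BLSV}. D'Andrea, Pinzari and Rossi obtained it for the Fourier algebra $A(G)$ of a compact quantum group $G$ of Kac type whose Hopf algebra $\Q_G$ has polynomial growth \cite[Theorem 6.2]{DPR}. The purpose of this note is to give a simpler proof of their theorem, under the same hypotheses.

The argument in \cite{DPR} follows \cite{BLSV, Dixmier} and has three steps. First, $\|e^{i\lambda f}\|_1$ is shown to grow polynomially in $\lambda$ for selfadjoint $f\in\Q_G$. Since $e^{i\lambda f}$ is in general not in $\Q_G$, it has to be split into a finite part and a tail, and these are estimated separately. Next, a smooth functional calculus is constructed in $A(G)$ by Fourier inversion. Finally, this calculus is applied to a bump function to verify a criterion for $^*$--regularity from \cite{BLSV}. As far as we know, bounds on exponentials have remained the way to results of this kind. They are used by Leung and Ng for crossed products \cite{LN}, and by Flores for Fell bundles \cite{Flores1} and for $C^*$--probability spaces with rapid decay \cite{Flores2}.

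We dispense with all three steps. If $m$ is odd, a selfadjoint operator $T$ is positive exactly when $|T|^m=T^m$. Hence, if $y\in\Q_G$ is selfadjoint and $|y|^m\in A(G)$, the kernel of a $^*$--representation of $A(G)$ decides whether the image of $y$ is positive. As positivity determines the norm, the kernel determines the norm, and this is the content of $^*$--regularity. To see that $|y|^m\in A(G)$ we assume $\|y\|\leq1$ and write
$$|y|^m=\sum_{n=0}^\infty(-1)^n\binom{m/2}{n}(1-y^2)^n.$$
Each power $(1-y^2)^n$ lies in $\Q_G$, so there is no tail to estimate. The Cauchy--Schwarz inequality bounds its norm in $A(G)$ by a fixed power of $n$, and for large $m$ the series converges.

The ingredients are classical. For $m=1$ this expansion is the one in Lebesgue's proof of the Weierstrass theorem \cite{Lebesgue}, and the binomial series is a usual way of defining $(1-T)^s$ for a power-bounded operator $T$, see e.g.\ \cite{Dungey}. Comparing the $1$-norm with the $2$-norm through the size of the support goes back at least to Dixmier and Hulanicki \cite{Dixmier, Hulanicki}, and is used for quantum groups in \cite{Vergnioux, DPR}. The idea of telling representations apart by a function of one selfadjoint element is that of \cite{BLSV}. For the relations among $^*$--regularity, density of ideals and uniqueness of the $C^*$--norm, see \cite{Barnes}. Our contribution is the observation that a single explicit series can replace the smooth calculus.

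Sect.~\ref{prel} lists the standard facts on compact quantum groups that we assume. In Sect.~\ref{fourier} we derive from them the known properties of $A(G)$ that we need, so that no result of \cite{DPR} or \cite{BLSV} is used. The theorem is proved in Sect.~\ref{growth}. Sect.~\ref{nonkac}, which plays no role in the proof, shows that the Kac assumption cannot be removed.

\section{Preliminaries on growth and compact quantum groups}\label{prel}

\subsection{Polynomial growth}
For a subspace $V$ of a unital complex algebra, set $V_n={\mathbb C}1+V+\dots+V^n$. The algebra has {\em polynomial growth} if each finite dimensional $V$ satisfies $\dim V_n=O(n^d)$ for some $d>0$. The exponent may depend on $V$, and the algebra need not be finitely generated.

\subsection{Compact quantum groups}
The following facts belong to Woronowicz's Peter--Weyl theory, see \cite{Woro} and \cite[Chapter 1]{NT}. Representations of a compact quantum group $G$ are understood to be unitary and finite dimensional. The {\em coefficients} of a representation $u=(u_{ij})$ are the elements
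$$u_{\xi,\eta}=\sum_{i,j}\overline{\xi_i}\,\eta_j\,u_{ij},\qquad \xi,\eta\in{\mathbb C}^{\dim u}.$$
We call $u_{\xi,\eta}$ {\em normalised} if $\|\xi\|=\|\eta\|=1$. The coefficients of all representations span a unital $^*$--algebra $\Q_G$, in which
\begin{equation}\label{tensor}
u_{\xi,\eta}\,u'_{\xi',\eta'}=(u\otimes u')_{\xi\otimes\xi',\eta\otimes\eta'}.
\end{equation}
This algebra has a largest $C^*$--seminorm $\|\cdot\|$, which is a norm. The completion is denoted by $\Cmax$, and it carries the Haar state $h$.

Every representation is unitarily equivalent to a direct sum of members of a fixed set $\hatG$ of inequivalent irreducible ones. These may be chosen so that the entries $v_{ij}$, $v\in\hatG$, form an orthogonal basis of $\Q_G$ for the positive definite inner product $h(a^*b)$. If $G$ is of {\em Kac type}, that is if $h$ is a trace, then $\overline u=(u_{ij}^*)$ is a unitary representation whenever $u$ is, and
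\begin{equation}\label{orth}
h(v_{ij}^*v_{ij})=\frac1{\dim v},\qquad v\in\hatG.
\end{equation}

\section{The Fourier algebra}\label{fourier}

\subsection{The embedding into $\Cmax$}
For $a=\sum_{v\in\hatG}\sum_{i,j}\lambda^v_{ij}v_{ij}\in\Q_G$, let $\Lambda_v=(\lambda^v_{ij})$ and
$$\|a\|_1=\sum_{v\in\hatG}\Tr|\Lambda_v|.$$

\begin{defn}
The {\em Fourier algebra} $A(G)$ is the completion of $\Q_G$ in this norm, that is the space of all families of matrices $(\Lambda_v)$ with $\sum_v\Tr|\Lambda_v|<\infty$.
\end{defn}

\begin{prop}\label{embedding}
$A(G)$ is a Banach algebra, and the identity map of $\Q_G$ extends to an injective contractive homomorphism $A(G)\to\Cmax$. If $G$ is of Kac type, the involution of $\Q_G$ extends to an isometric involution of $A(G)$.
\end{prop}

\begin{proof}
For $v\in\hatG$ we have $\|v_{\xi,\eta}\|_1=\|\xi\|\|\eta\|$, the trace norm of the matrix $(\overline{\xi_i}\eta_j)$. Decomposing a representation $u$ into irreducibles, and $\xi$, $\eta$ into the corresponding components, we get
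$$\|u_{\xi,\eta}\|_1\leq\sum_r\|\xi^{(r)}\|\|\eta^{(r)}\|\leq\|\xi\|\|\eta\|.$$
On the other hand, the singular value decomposition of the $\Lambda_v$ writes any $a\in\Q_G$ with $\|a\|_1=1$ as a convex combination of normalised coefficients of irreducible representations. Thus the unit ball of $(\Q_G,\|\cdot\|_1)$ is the convex hull of the normalised coefficients. These are closed under products by \eqref{tensor}, are contractions in $\Cmax$ by unitarity, and in the Kac case are closed under adjoints, since $u_{\xi,\eta}^*=\overline u_{\overline\xi,\overline\eta}$. This gives $\|ab\|_1\leq\|a\|_1\|b\|_1$, $\|a\|\leq\|a\|_1$ and, in the Kac case, $\|a^*\|_1=\|a\|_1$.

Finally, if $a\in\Cmax$ is the image of $(\Lambda_v)\in A(G)$, orthogonality and continuity give
\begin{equation}\label{coordinates}
h(v_{ij}^*a)=\lambda^v_{ij}\,h(v_{ij}^*v_{ij}),
\end{equation}
so the map is injective.
\end{proof}

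From now on $A(G)$ is regarded as a dense subalgebra of $\Cmax$. Recall that a $^*$--homomorphism from a Banach algebra with isometric involution to a $C^*$--algebra is contractive \cite[1.3.7]{DixmierBook}. Hence, in the Kac case, a $^*$--representation of $A(G)$ is determined by its restriction to $\Q_G$, and so extends to $\Cmax$. In other words, $\Cmax$ is the enveloping $C^*$--algebra of $A(G)$.

\subsection{A reverse inequality}
This is the only estimate on $A(G)$ that remains to be made.

\begin{prop}\label{reverse}
Let $G$ be of Kac type and let $W$ be the span of the coefficients of a representation. Then
$$\|a\|_1\leq(\dim W)^{1/2}\|a\|,\qquad a\in W.$$
\end{prop}

\begin{proof}
Let $v$ range over the members of $\hatG$ contained in the given representation. Their entries form a basis of $W$, so $\dim W=\sum_v(\dim v)^2$. Apply the Cauchy--Schwarz inequality, first to the singular values of $\Lambda_v$ and then to the sum over $v$:
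$$\|a\|_1\leq\sum_v\big(\dim v\cdot\Tr(\Lambda_v^*\Lambda_v)\big)^{1/2}
\leq\Big(\sum_v(\dim v)^2\Big)^{1/2}\Big(\sum_v\frac{\Tr(\Lambda_v^*\Lambda_v)}{\dim v}\Big)^{1/2}.$$
By orthogonality and \eqref{orth}, the last sum equals $h(a^*a)\leq\|a\|^2$.
\end{proof}

\section{The binomial series and $^*$--regularity}\label{growth}

For a Banach $^*$--algebra $A$, let $\Prim A$ be the set of kernels of its topologically irreducible $^*$--representations. Its closed subsets are by definition the {\em hulls} $\{P:P\supset E\}$ of the subsets $E\subset A$. All ideals are two-sided.

\begin{defn}
Let $G$ be of Kac type. One says that $A(G)$ is {\em $^*$--regular} if the map
$$\Psi:\Prim\Cmax\to\Prim A(G),\qquad P\mapsto P\cap A(G),$$
is a homeomorphism.
\end{defn}

\begin{thm}[D'Andrea, Pinzari, Rossi]\label{main}
Suppose that the compact quantum group $G$ is of Kac type and that $\Q_G$ has polynomial growth. Then
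\begin{itemize}
\item[{\rm a)}] $\I\cap A(G)$ is dense in $\I$ for every closed ideal $\I$ of $\Cmax$,
\item[{\rm b)}] $A(G)$ is $^*$--regular.
\end{itemize}
\end{thm}

We need one lemma. The absolute value in it is taken in $\Cmax$.

\begin{lemma}\label{modulus}
Let $G$ be as in the theorem. For every selfadjoint $y\in\Q_G$ there is an odd positive integer $m$ such that $|y|^m\in A(G)$.
\end{lemma}

\begin{proof}
We may assume $\|y\|\leq1$, so that $b=1-y^2$ satisfies $0\leq b\leq1$. Choose a representation $u$ whose coefficients span a space $V$ containing $b$. Then $b^n$ lies in $V_n$, which is the span of the coefficients of $\bigoplus_{j=0}^nu^{\otimes j}$. By Prop.~\ref{reverse} and polynomial growth, there is $d>0$ such that
\begin{equation}\label{powers}
\|b^n\|_1\leq(\dim V_n)^{1/2}=O(n^{d/2}).
\end{equation}
Fix an integer $k>d/2$ and consider the binomial series
$$(1-t)^{k+1/2}=\sum_{n=0}^\infty c_nt^n,\qquad c_n=\frac1{n!}\prod_{j=0}^{n-1}\Big(j-k-\frac12\Big),\qquad |t|<1.$$
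Rounding the modulus of each factor up to the next integer gives, for $n>k$,
\begin{equation}\label{coefficients}
|c_n|\leq\frac{(k+1)!\,(n-k-1)!}{n!}=O(n^{-k-1}).
\end{equation}
In particular the expansion holds uniformly on $[0,1]$, so $\sum_nc_nb^n$ converges in $\Cmax$ to $(1-b)^{k+1/2}=|y|^{2k+1}$. By \eqref{powers} and \eqref{coefficients}, the same series converges absolutely in $A(G)$. Hence $|y|^{2k+1}\in A(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) Let $\J$ be the closure of $\I\cap A(G)$ in $\Cmax$. It is an ideal because $A(G)$ is a dense subalgebra. Let $\pi$ and $\rho$ be the quotient maps of $\Cmax$ by $\I$ and $\J$ respectively. Given $x\in\Q_G$, set
$$y=\|\pi(x)\|^2\,1-x^*x\in\Q_G$$
and take $m$ as in Lemma \ref{modulus}. Since $\pi(y)\geq0$, we have
$$|y|^m-y^m\in\I\cap A(G)\subset\J.$$
Thus $\rho(y)^m=|\rho(y)|^m\geq0$. As $m$ is odd, $\rho(y)\geq0$, that is $\|\rho(x)\|\leq\|\pi(x)\|$. By continuity this inequality holds for all $x\in\Cmax$. Taking $x\in\I$ we get $\I\subset\J$.

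b) The map $\Psi$ is onto, because $^*$--representations of $A(G)$ extend to $\Cmax$. It is continuous, because the preimage of the hull of $E\subset A(G)$ is the hull of $E$ in $\Prim\Cmax$. By a), for every closed ideal $\I$ and every $P\in\Prim\Cmax$,
$$P\supset\I\iff P\cap A(G)\supset\I\cap A(G).$$
Taking $\I$ primitive shows that $\Psi$ is injective. For general $\I$ we see that $\Psi$ carries the hull of $\I$ onto the hull of $\I\cap A(G)$, so $\Psi$ is closed.
\end{proof}

Coamenability of $G$ has not been used. We recover it, along with the other consequence of the theorem drawn in \cite{DPR}.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, $A(G)$ has exactly one $C^*$--norm, and the reduced and maximal completions of $\Q_G$ coincide.
\end{cor}

\begin{proof}
By a), a representation of $\Cmax$ which is injective on $A(G)$ is injective, hence isometric. Every $C^*$--norm on $A(G)$ comes from such a representation. By \eqref{coordinates}, the GNS representation of $h$ is also of this kind.
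\end{proof}

\section{Remarks on the Kac assumption}\label{nonkac}

The non-Kac-type case, and $\SU_q(2)$ in particular, is left as a problem in \cite[Sect.~7]{DPR}. Caspers and Skalski showed that the Hopf algebra of $\SU_q(2)$ has several $C^*$--norms, by restricting a circle of representations to a half circle \cite{CS}. We observe that their device also applies to the Fourier algebra, because these representations continue analytically to an annulus. For non-involutive representations of weighted Fourier algebras of $\SU_q(2)$, see \cite{FL}.

Let $G=\SU_q(2)$, $0<q<1$. Recall from \cite{NT} that $\Q_G$ is the $^*$--algebra with generators $\alpha$, $\gamma$ and relations
\begin{gather*}
\alpha\gamma=q\gamma\alpha,\qquad\alpha\gamma^*=q\gamma^*\alpha,\qquad\gamma\gamma^*=\gamma^*\gamma,\\
\alpha^*\alpha+\gamma^*\gamma=1=\alpha\alpha^*+q^2\gamma^*\gamma.
\end{gather*}
Every irreducible representation of $G$ is contained in a tensor power of
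$$u=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}.$$
Fusion rules and dimensions are those of $\SU(2)$, so $\Q_G$ has polynomial growth.

\begin{prop}
For $G=\SU_q(2)$ there is a closed ideal $\I$ of $\Cmax$ in which $\I\cap A(G)$ is not dense.
\end{prop}

\begin{proof}
On a Hilbert space with orthonormal basis $(e_n)_{n\geq0}$, let $De_n=q^ne_n$ and $Se_n=(1-q^{2n})^{1/2}e_{n-1}$, with $Se_0=0$. For $z\neq0$ the assignment
$$\alpha\mapsto S,\qquad\alpha^*\mapsto S^*,\qquad\gamma\mapsto zD,\qquad\gamma^*\mapsto z^{-1}D$$
respects the relations and their adjoints, so it defines an algebra homomorphism $\pi_z$ on $\Q_G$. For $|z|=1$ this is a $^*$--representation, and it extends to $\Cmax$.

One checks that $\pi_z(u_{ij})=\pi_{-q/z}(u_{ji})$. Hence $\pi_z(w_{\xi,\eta})=\pi_{-q/z}(w_{\overline\eta,\overline\xi})$ for every tensor power $w$ of $u$. It follows that $\pi_z$ maps normalised coefficients of irreducible representations to contractions for $|z|=q$, as well as for $|z|=1$. By the proof of Prop.~\ref{embedding}, $\|\pi_z(a)\|\leq\|a\|_1$ on both circles for all $a\in\Q_G$. Since $\pi_z(a)$ is a Laurent polynomial in $z$, the maximum principle gives the same bound for $q\leq|z|\leq1$. Therefore these $\pi_z$ extend to $A(G)$, and for $a\in A(G)$ the function $z\mapsto\pi_z(a)$ is continuous on the closed annulus and holomorphic inside.

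Let $\I\subset\Cmax$ be the intersection of the kernels of the $\pi_z$ with $|z|=1$ and $\operatorname{Re}z\geq0$. If $a\in\I\cap A(G)$, the matrix entries of $\pi_z(a)$ vanish on a boundary arc, hence everywhere by Schwarz reflection. Thus $\I\cap A(G)\subset\ker\pi_{-1}$. However, $y=\gamma+\gamma^*$ satisfies $\pi_z(y)=2(\operatorname{Re}z)D$ for $|z|=1$. So $|y|-y$ lies in $\I$ but not in $\ker\pi_{-1}$.
\end{proof}

\begin{rem}
In \cite[Sect.~7]{DPR} the Fourier algebra is given a modified, isometric involution, which for $\SU_q(2)$ reads $\alpha^\bullet=\alpha^*$, $\gamma^\bullet=q\gamma^*$. The resulting Banach $^*$--algebra is not $^*$--regular either. Indeed, the $\pi_z$ with $|z|=\sqrt q$ are irreducible and preserve this involution. By analyticity, an element of $A(G)$ annihilated by those with $\operatorname{Re}z\geq0$ is annihilated by $\pi_{-\sqrt q}$. In the enveloping $C^*$--algebra this fails for $|y|-y$, where $y=\gamma+\gamma^\bullet$. Hence the map between the primitive ideal spaces does not preserve closures.
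\end{rem}

\end{document}
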